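\documentclass[]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fh}{\mathfrak{h}}
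\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}

\title{Deciding which infra-nilmanifolds admit an Anosov diffeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is shown that an infra-nilmanifold admits an Anosov diffeomorphism if and only if its real Lie algebra has a derivation which commutes with the holonomy, has no eigenvalue on the imaginary axis and satisfies finitely many rational trace conditions. From this criterion an algorithm is derived which decides the existence of an Anosov diffeomorphism in polynomial time, without any restriction on the dimension, the nilpotency class or the holonomy group.
\end{abstract}

\section{Introduction and results}

Let $M$ be a closed manifold. A diffeomorphism $f$ of $M$ is called \textit{Anosov} if the tangent bundle is the sum of two continuous invariant subbundles, one uniformly contracted and the other uniformly expanded by the derivative of $f$. The algebraic examples live on \textit{infra-nilmanifolds}. These are the compact quotients $M=\Pi\backslash N$, where $N$ is a simply connected nilpotent Lie group and $\Pi$ is a torsion-free discrete subgroup of $N\rtimes K$ for some compact $K\leq\Aut(N)$. Smale asked in \cite{smale} for a determination of all Anosov diffeomorphisms, and it has been conjectured that every manifold carrying one is homeomorphic to an infra-nilmanifold. The algebraic half of Smale's problem is the subject of this paper: which infra-nilmanifolds admit an Anosov diffeomorphism?

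Complete answers have been obtained one family at a time. Porteous \cite{porteous} treated flat manifolds. Free nilpotent Lie groups were handled by Dani \cite{dani} and, with arbitrary holonomy, by Dekimpe and Der\'e \cite{dd}. Lie groups associated to graphs were studied by Dani and Mainkar \cite{dm}, Der\'e and Mainkar \cite{derem} and Der\'e and Witdouck \cite{dw}. Lauret and Will \cite{lw} classified the nilmanifolds of dimension at most $8$ with an Anosov diffeomorphism. For a general infra-nilmanifold, Dekimpe and Verheyen \cite{dv} reduced the question to the existence of a certain rational matrix (Theorem \ref{thm:DV} below). Their condition ranges over an infinite group, and to our knowledge no general procedure to decide it was available.

To $M$ one associates a rational nilpotent Lie algebra $\fn$ with $\dim\fn=\dim M$ and a finite group $F\leq\Aut(\fn)$, as recalled in section \ref{sec:model}. We call $(\fn,F)$ the \textit{rational model} of $M$. Let $\fd$ be the Lie algebra of those derivations of $\fn$ which commute with $F$.\footnote{Extension of scalars is indicated by a subscript, as in $\fd_\R=\fd\otimes_\Q\R$. Eigenvalues are always counted with algebraic multiplicity, and $0$ lies on the imaginary axis.}

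\begin{definition}
The \textit{blocks} of $M$ are the composition factors $V_1,\ldots,V_s$ of the rational $\fd$-module $\fn/[\fn,\fn]$. A derivation $D\in\fd_\R$ is called \textit{balanced} if its trace on $(V_j)_\R$ is zero for every $j$.
\end{definition}

The balanced derivations form the real span of an ideal $\fb\subset\fd$, which is cut out by linear equations. Our criterion reads as follows.

\begin{theorem}\label{thm:criterion}
An infra-nilmanifold admits an Anosov diffeomorphism if and only if it has a balanced derivation without eigenvalues on the imaginary axis.
\end{theorem}

No integrality condition is left in this statement. The lattice enters only through the trace conditions, and in many cases it drops out altogether.

\begin{cor}\label{cor:real}
Let $E$ denote the real $\fd_\R$-module $\fn_\R/[\fn_\R,\fn_\R]$. If some $D\in\fd_\R$ without eigenvalues on the imaginary axis has trace zero on every composition factor of $E$, then $M$ admits an Anosov diffeomorphism. If $E$ is irreducible, then this condition, which involves only the action of $F$ on $\fn_\R$, is also necessary.
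\end{cor}

We take the rational model as the description of $M$. It is given by the structure constants of $\fn$ and by matrices generating $F$, with all numbers written in binary. The main theorem is then the following.

\begin{theorem}\label{thm:algorithm}
There is a deterministic algorithm which decides, in time polynomial in the length of the input, whether the infra-nilmanifold with rational model $(\fn,F)$ admits an Anosov diffeomorphism.
\end{theorem}

Both theorems come from a quantitative statement. A rational linear map is called \textit{integer-like} if its characteristic polynomial lies in $\Z[X]$ and has constant term $\pm1$.

\begin{definition}
The \textit{Anosov defect} $\delta(M)$ is the least number of eigenvalues on the unit circle of an integer-like automorphism of $\fn$ which commutes with $F$.
\end{definition}

For a real linear map $D$ we write $\nu(D)$ for the number of its eigenvalues on the imaginary axis.

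\begin{theorem}\label{thm:defect}
For every infra-nilmanifold $M$ we have
\[ \delta(M)=\min\{\nu(D)\mid D\in\fb_\R\}, \]
and this number can be computed from the rational model in polynomial time.
\end{theorem}

The method is modelled on Witdouck's bounds for the $R_\infty$-nilpotency index of a right-angled Artin group \cite{witdouck}. There, the automorphisms of the Lie algebra of a graph form an algebraic group whose reductive part acts in blocks, one for each coherent component. Integrality forces determinant $\pm1$ on the blocks, so that a non-zero bracket whose weight is built from these determinants yields an eigenvalue $1$. In the other direction, Pisot units give automorphisms whose eigenvalues satisfy no further short relations. Related arguments appear in \cite{dm,dg,dw}. We carry out both halves for an arbitrary Lie algebra, where the automorphism group is not known explicitly. Composition factors take the place of coherent components. Pisot units are replaced by recurrence in an arithmetic quotient, a device which goes back to Selberg \cite{selberg} and was used by Prasad and Raghunathan \cite{pr} to find regular elements in lattices. Arithmetic subgroups of semisimple automorphism groups were already used to construct Anosov automorphisms by Dani \cite{dani}. The algorithm rests on the classical theory of Cayley transforms, whose use in computations with real Lie algebras is described in \cite{dfg}.

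Two limitations should be pointed out. Nothing is claimed about manifolds which are not infra-nilmanifolds. Moreover, the algorithm does not output an Anosov automorphism, and we give no bound on the size of the smallest one.

\section{From manifold to Lie algebra}\label{sec:model}

In this section we recall the rational model and the known algebraic reformulation of the problem. Details can be found in \cite{dv,dd}.

Let $M=\Pi\backslash N$ be an infra-nilmanifold. The group $\Pi\cap N$ is a lattice in $N$ and has finite index in $\Pi$. The $\Q$-span of its logarithms is a rational form $\fn$ of the Lie algebra of $N$, and $N_\Q=\exp(\fn)$ is a subgroup of $N$. The extension
\[ 1\longrightarrow N_\Q\longrightarrow N_\Q\Pi\longrightarrow\Pi/(\Pi\cap N)\longrightarrow 1 \]
splits. A splitting lets the holonomy group $\Pi/(\Pi\cap N)$ act on $\fn$, and we write $F\leq\Aut(\fn)$ for the image of this \textit{rational holonomy representation}. Throughout, $d=\dim\fn$.

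A linear map is \textit{hyperbolic} if it is invertible and has no eigenvalue on the unit circle. The next result is proven in \cite{dv}, using the work of Manning \cite{manning}.

\begin{theorem}\label{thm:DV}
The infra-nilmanifold $M$ admits an Anosov diffeomorphism if and only if there is a hyperbolic integer-like automorphism of $\fn$ which commutes with every element of $F$.
\end{theorem}

In other words, $M$ admits an Anosov diffeomorphism exactly when $\delta(M)=0$. Theorems \ref{thm:criterion} and \ref{thm:algorithm} are therefore consequences of Theorem \ref{thm:defect}. Corollary \ref{cor:real} follows from Theorem \ref{thm:criterion}: each $(V_j)_\R$ is an iterated extension of composition factors of $E$, and there is just one block if $E$ is irreducible.

\begin{remark}\label{rem:units}
A rational linear map is integer-like if and only if all its eigenvalues are algebraic units. Hence the powers of an integer-like map are integer-like, and so is the map which it induces on any invariant rational subquotient.
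\end{remark}

\section{The group of balanced automorphisms}\label{sec:group}

In this section we integrate $\fb$ to an algebraic group and show that this group has many integral points.

The centralizer of $F$ in the automorphism group of $\fn$ is a linear algebraic group defined over $\Q$. Let $G$ be its identity component. The Lie algebra of $G$ is $\fd$. As $G$ is connected and the characteristic is zero, $G$ and $\fd$ have the same invariant subspaces in $\fn/[\fn,\fn]$. In particular $G$ acts on each block $V_j$, and this action is irreducible over $\Q$. Define $B$ as the identity component of
\[ \{g\in G\mid \det(g|_{V_j})=1\text{ for }j=1,\ldots,s\}. \]
This is a normal $\Q$-subgroup of $G$ with Lie algebra $\fb$. We fix a basis of $\fn$ and put $B(\Z)=B(\Q)\cap\GL(d,\Z)$. Every element of $B(\Z)$ is an integer-like automorphism of $\fn$ commuting with $F$.

\begin{lemma}\label{lem:characters}
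The group $B$ has no non-trivial characters defined over $\Q$.
\end{lemma}

\begin{proof}
Consider the morphism $\pi:G\to\prod_j\GL(V_j)$. An element of its kernel is unipotent on $\fn/[\fn,\fn]$. It is then unipotent on every factor of the lower central series, since these factors are quotients of tensor powers of $\fn/[\fn,\fn]$. Thus $\ker\pi$ is a unipotent group.

The group $\pi(G)$ has a faithful completely reducible representation, so it is reductive. The same holds for its connected normal subgroup $\pi(B)$. The connected centre $Z$ of $\pi(B)$ is a normal torus in the connected group $\pi(G)$ and is therefore central in $\pi(G)$.

Suppose that $\chi$ is a non-trivial $\Q$-character of $B$. It vanishes on the unipotent group $B\cap\ker\pi$, so it descends to $\pi(B)$. Since $\pi(B)$ is generated by $Z$ and its derived group, $\chi$ is non-trivial on $Z$. It follows that $Z$ contains a non-trivial $\Q$-split torus $S$. The weight spaces of $S$ in $V_j$ are rational and $G$-invariant, so $S$ acts on $V_j$ through a single character $\chi_j$. By the definition of $B$ we have $\chi_j^{\dim V_j}=1$, and since $S$ is connected this gives $\chi_j=1$. Hence $S\subset\prod_j\GL(V_j)$ acts trivially on every $V_j$, which is a contradiction.
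\end{proof}

The theorem of Borel and Harish-Chandra \cite[Theorem 9.4]{bhc} states that if a connected linear algebraic $\Q$-group $H$ has no non-trivial $\Q$-characters, then $H(\R)/H(\Z)$ carries a finite non-zero $H(\R)$-invariant measure. We use it through the following lemma, which is Selberg's recurrence argument.

\begin{lemma}\label{lem:recurrence}
Let $a\in B(\R)$ and let $U$ be a neighbourhood of the identity in $B(\R)$. There are infinitely many integers $k>0$ for which some element of $a^kU$ is conjugate in $B(\R)$ to an element of $B(\Z)$.
\end{lemma}

\begin{proof}
Take an open neighbourhood $O$ of the identity with $OO^{-1}\subset U$. By Lemma \ref{lem:characters}, left multiplication by $a$ preserves a finite invariant measure on $B(\R)/B(\Z)$, and the image of $O$ has positive measure. By Poincar\'e recurrence there are infinitely many $k>0$ such that $a^ku=u'\gamma$ for some $u,u'\in O$ and $\gamma\in B(\Z)$. For these we get $u'\gamma u'^{-1}=a^kuu'^{-1}\in a^kU$.
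\end{proof}

\section{Bounds on the Anosov defect}\label{sec:bounds}

In this section we prove the formula of Theorem \ref{thm:defect}. The lower bound on $\delta(M)$ comes from the determinants of the blocks, and the upper bound comes from Lemma \ref{lem:recurrence}. In both directions we keep track of the absolute values of all eigenvalues.

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
Let $\varphi$ be an integer-like automorphism of $\fn$ which commutes with $F$, with eigenvalues $\lambda_1,\ldots,\lambda_d$. Then there is a balanced derivation with eigenvalues $\log|\lambda_1|,\ldots,\log|\lambda_d|$.
\end{prop}

\begin{proof}
Write $\fn_\C=\bigoplus_\lambda\fn^\lambda$ for the decomposition into generalized eigenspaces of $\varphi$, and let $D$ act on $\fn^\lambda$ as multiplication by $\log|\lambda|$. Since $[\fn^\lambda,\fn^\mu]\subset\fn^{\lambda\mu}$, the map $D$ is a derivation. It commutes with complex conjugation and with $F$, so $D\in\fd_\R$.

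An algebraic group has finitely many components, so $\varphi^k\in G(\Q)$ for some $k>0$. Then $\varphi^k$ acts on each block $V_j$. On the generalized eigenspace of $\varphi^k$ for an eigenvalue $\mu$, the map $kD$ is the scalar $\log|\mu|$. Therefore
\[ k\,\tr(D|_{(V_j)_\R})=\log\left|\det(\varphi^k|_{V_j})\right|. \]
The right-hand side is zero by Remark \ref{rem:units}. Hence $D$ is balanced.
\end{proof}

Applying this to an automorphism which realizes $\delta(M)$, we find $\delta(M)\geq\min\{\nu(D)\mid D\in\fb_\R\}$.

\subsection{Upper bound}

We first need a perturbation lemma in which the neighbourhood does not depend on the exponent.

\begin{lemma}\label{lem:perturbation}
Let $a\in\GL(d,\R)$ be hyperbolic. There exist an integer $k_0$ and a neighbourhood $U$ of the identity in $\GL(d,\R)$ such that for all $k\geq k_0$ and $b\in U$, the map $a^kb$ is hyperbolic and has as many eigenvalues inside the unit circle as $a$.
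\end{lemma}

\begin{proof}
Split $\C^d=E^-\oplus E^+$ according to the eigenvalues of $a$ inside and outside the unit circle. Choose norms on both summands and put $\|x^-+x^+\|=\max\{\|x^-\|,\|x^+\|\}$. Take $k_0>0$ such that for $k\geq k_0$ both $a^k|_{E^-}$ and $a^{-k}|_{E^+}$ have norm at most $1/2$, and define
\[ U=\{b\in\GL(d,\R)\mid\|b^{-1}-I\|<1/2\}. \]
Let $k\geq k_0$ and $b\in U$, and suppose that $a^kbv=\lambda v$ with $|\lambda|=1$ and $v\neq0$. Scale $v$ so that $x=bv$ has norm $1$. Then
\[ \|a^kx-\lambda x\|=\|\lambda(b^{-1}-I)x\|<1/2. \]
On the other hand, if $\|x^+\|=1$ then $\|a^kx^+-\lambda x^+\|\geq1$, and if $\|x^-\|=1$ then $\|a^kx^--\lambda x^-\|\geq1/2$. One of these two cases occurs, so we have a contradiction. Thus $a^kb$ is hyperbolic.

The path $t\mapsto(I+t(b^{-1}-I))^{-1}$ with $0\leq t\leq1$ joins $I$ to $b$ inside $U$. Along the corresponding path from $a^k$ to $a^kb$ no eigenvalue meets the unit circle, so the number of eigenvalues inside it is constant.
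\end{proof}

The next result is an approximate converse to Proposition \ref{prop:lower}.

\begin{prop}\label{prop:upper}
Let $D$ be a balanced derivation, let $x_1\leq\ldots\leq x_d$ be the real parts of its eigenvalues and let $\varepsilon>0$. There exist $k>0$ and $\varphi\in B(\Z)$ whose eigenvalues $\lambda_1,\ldots,\lambda_d$, ordered by increasing absolute value, satisfy
\[ \left|\tfrac1k\log|\lambda_j|-x_j\right|<\varepsilon\qquad\text{for } j=1,\ldots,d. \]
\end{prop}

\begin{proof}
After decreasing $\varepsilon$, we may assume that the finite set $T=\{x_j\pm\varepsilon\mid 1\leq j\leq d\}$ contains none of the numbers $x_1,\ldots,x_d$. Put $a=\exp(D)\in B(\R)$. For each $t\in T$ the map $e^{-t}a$ is hyperbolic. Apply Lemma \ref{lem:perturbation} to these finitely many maps and choose $k_0$ and $U$ which work for all of them. By Lemma \ref{lem:recurrence} there are $k\geq k_0$ and $b\in U\cap B(\R)$ such that $a^kb$ is conjugate to some $\varphi\in B(\Z)$.

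Write $y_j=\frac1k\log|\lambda_j|$, where the $\lambda_j$ are the ordered eigenvalues of $\varphi$. For $t\in T$, the map $e^{-kt}\varphi$ is conjugate to $(e^{-t}a)^kb$. Hence no $y_j$ equals $t$, and
\[ \#\{j\mid y_j<t\}=\#\{j\mid x_j<t\}. \]
For $t=x_j+\varepsilon$ this number is at least $j$, so $y_j<x_j+\varepsilon$. For $t=x_j-\varepsilon$ it is at most $j-1$, so $y_j>x_j-\varepsilon$.
\end{proof}

If $\varepsilon$ is smaller than every non-zero $|x_j|$, then $|\lambda_j|\neq1$ whenever $x_j\neq0$. This gives $\delta(M)\leq\nu(D)$ for every balanced $D$. Together with the lower bound we obtain
\begin{equation}\label{eq:defect}
\delta(M)=\min\{\nu(D)\mid D\in\fb_\R\},
\end{equation}
which proves Theorem \ref{thm:criterion}.

\begin{remark}
The two propositions also describe the possible Lyapunov spectra. The closed cone spanned by the rays through the ordered vectors $(\log|\lambda_j|)_j$, for integer-like automorphisms commuting with $F$, is the same as the one obtained from the ordered real parts of the eigenvalues of balanced derivations. In particular, the dimensions of the contracted subspaces of the hyperbolic automorphisms in Theorem \ref{thm:DV} are exactly the numbers of eigenvalues in the left half-plane of the derivations in Theorem \ref{thm:criterion}.
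\end{remark}

\section{Imaginary weights}\label{sec:weights}

The goal of this section is to turn the minimum in \eqref{eq:defect} into a count of weights.

Let $W$ be the direct sum of the factors of a series of $\fd$-submodules of $\fn$ in which every factor is completely reducible. An element of $\fd_\R$ has the same eigenvalues on $W_\R$ as on $\fn_\R$. The image of $\fd$ in $\End(W)$ acts completely reducibly, so it is the direct sum of a semisimple Lie algebra and a centre consisting of semisimple endomorphisms \cite[Chapter I, \S6.5]{bourbaki}. Let $\overline{\fb}$ be the image of $\fb$ in $\End(W)$. Since $\fb$ contains $[\fd,\fd]$, we get
\[ \fr:=\overline{\fb}_\R=\fz\oplus\fs, \]
where $\fs$ is semisimple and $\fz$ is central and consists of semisimple endomorphisms. By \eqref{eq:defect}, $\delta(M)$ is the minimum of $\nu$ on $\fr$.

A Cartan subalgebra $\fh$ of $\fr$ is the sum of $\fz$ and a Cartan subalgebra of $\fs$. It acts diagonalizably on $W_\C$, and we write $W_\mu$ for the weight space of $\mu\in\fh_\C^\ast$.

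\begin{definition}
A weight or a root $\mu$ of $\fh$ is \textit{imaginary} if $\mu(\fh)\subset i\R$. An imaginary root $\beta$ with root vector $E_\beta$ is \textit{non-compact} if $\kappa(E_\beta,\overline{E_\beta})>0$ and \textit{compact} otherwise. Here $\kappa$ is the Killing form and the bar denotes complex conjugation on $\fr_\C$.
\end{definition}

We use the following standard facts, for which we refer to sections VI.5--VI.7 of \cite{knapp}. By conjugation we mean the action of the inner automorphism group of $\fs$. It fixes $\fz$ and preserves eigenvalues on $W_\R$.

\begin{enumerate}[label=F\arabic*., ref=F\arabic*]
\item\label{F1} Let $\fs=\fk\oplus\fp$ be a Cartan decomposition with involution $\theta$. Every Cartan subalgebra of $\fs$ is conjugate to a $\theta$-stable one. In any finite-dimensional representation, the elements of $\fk$ have purely imaginary eigenvalues.
\item\label{F2} If a $\theta$-stable Cartan subalgebra has no non-compact imaginary roots, then its intersection with $\fp$ is a maximal abelian subspace of $\fp$. Every element of $\fp$ is conjugate to an element of this subspace.
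\item\label{F3} Let $\beta$ be a non-compact imaginary root of $\fh$, with coroot $\beta^\vee\in i\fh$. There is an inner automorphism $c$ of $\fs_\C$, the \textit{Cayley transform}, which fixes $\ker\beta$ pointwise when extended by the identity on $\fz_\C$, and for which
\[ \fh'=(\fh\cap\ker\beta)\oplus\R\,c(\beta^\vee) \]
is a Cartan subalgebra of $\fr$. Let $\alpha$ be an imaginary root of $\fh$ with $\alpha(\beta^\vee)=0$. If $\alpha+\beta$ is not a root, then the imaginary root $\alpha\circ c^{-1}$ of $\fh'$ has the same type (compact or non-compact) as $\alpha$. If $\alpha+\beta$ is a root, it has the opposite type.
\end{enumerate}

\begin{lemma}\label{lem:split}
If the Cartan subalgebra $\fh$ of $\fr$ has no non-compact imaginary roots, then
\[ \delta(M)=\sum_{\mu\text{ imaginary}}\dim W_\mu. \]
\end{lemma}

\begin{proof}
Call the right-hand side $m$. Every $D\in\fh$ has $\nu(D)\geq m$. Equality holds if $D$ avoids the finitely many hyperplanes $\operatorname{Re}\mu=0$, where $\mu$ is a weight which is not imaginary. Hence $\delta(M)\leq m$.

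For the converse, note that $\nu$ does not increase under small perturbations. The set on which $\nu$ attains its minimum is therefore open in $\fr$, and it contains a regular element $D$. This element lies in a Cartan subalgebra. By \ref{F1} we may choose $\theta$ so that $\fh\cap\fs$ is $\theta$-stable, and then conjugate $D$ so that
\[ D=Z+T+A,\qquad Z\in\fz,\quad T\in\fk,\quad A\in\fp,\quad [T,A]=0. \]
Since $T$ commutes with $Z+A$ and has purely imaginary eigenvalues, $\nu(D)=\nu(Z+A)$. By \ref{F2}, $Z+A$ is conjugate to an element of $\fh$. It follows that $\delta(M)=\nu(D)\geq m$.
\end{proof}

Since $c$ is inner, the map $\mu\mapsto\mu\circ c^{-1}$ in \ref{F3} is a bijection from the weights of $\fh$ to those of $\fh'$ which preserves multiplicities. It is also an isomorphism of root systems, and it preserves the pairings between weights and coroots.

\begin{lemma}\label{lem:cayley}
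In the situation of \ref{F3}, let $\mu$ be a weight or a root of $\fh$. Then $\mu\circ c^{-1}$ is imaginary if and only if $\mu$ is imaginary and $\mu(\beta^\vee)=0$.
\end{lemma}

\begin{proof}
We have $\fh=(\fh\cap\ker\beta)\oplus\R\, i\beta^\vee$, and $\mu(\beta^\vee)$ is an integer. So $\mu$ is imaginary if and only if it takes imaginary values on $\fh\cap\ker\beta$. The functional $\mu\circ c^{-1}$ agrees with $\mu$ on this subspace and takes the real value $\mu(\beta^\vee)$ on $c(\beta^\vee)$. The claim follows.
\end{proof}

These lemmas allow us to start from any Cartan subalgebra, in particular from a rational one, and to carry out the Cayley transforms without ever writing them down.

\begin{prop}\label{prop:procedure}
Let $\fh$ be any Cartan subalgebra of $\fr$. Let $\Lambda$ be its set of imaginary weights on $W_\C$, and let $\Phi$ be its set of imaginary roots, each labelled by its type. As long as $\Phi$ contains a root $\beta$ labelled non-compact, do the following:
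\begin{enumerate}[label=(\roman*)]
\item delete from $\Lambda$ and from $\Phi$ all elements which do not vanish on $\beta^\vee$;
\item change the label of every remaining $\alpha\in\Phi$ for which $\alpha+\beta$ is a root of $\fh$.
\end{enumerate}
This procedure stops after at most $|\Phi|$ rounds, and for the final set $\Lambda$ we have $\delta(M)=\sum_{\mu\in\Lambda}\dim W_\mu$.
\end{prop}

\begin{proof}
Each round deletes $\beta$, which gives the bound on the number of rounds. Identify the weights and roots of successive Cartan subalgebras through the Cayley transforms. By induction, using Lemma \ref{lem:cayley} and \ref{F3}, the sets $\Lambda$ and $\Phi$ after each round are the imaginary weights and the correctly labelled imaginary roots of some Cartan subalgebra of $\fr$. The last of these Cartan subalgebras has no non-compact imaginary roots, so Lemma \ref{lem:split} applies to it.
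\end{proof}

\section{The algorithm}\label{sec:algorithm}

In this section we show that the input of Proposition \ref{prop:procedure} can be computed in polynomial time. This completes the proofs of Theorems \ref{thm:defect} and \ref{thm:algorithm}. The splitting field of a Cartan subalgebra may have exponential degree, so we take care never to work with more than two weights at once. The following tasks are known to have deterministic polynomial time solutions.

\begin{enumerate}[label=A\arabic*., ref=A\arabic*]
\item\label{A1} Factoring polynomials over $\Q$ \cite{lll}, and linear algebra over $\Q$ or over a number field given by a minimal polynomial \cite{lenstra}.
\item\label{A2} Isolating the complex roots of a rational polynomial, and determining the signs of the real and imaginary parts of a rational polynomial expression in at most two such roots. These are sign determinations in a bounded number of real variables \cite{bpr}.
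\item\label{A3} Decomposing a semisimple associative $\Q$-algebra, given by structure constants, into its minimal ideals \cite{fr}.
\item\label{A4} Finding a Cartan subalgebra of a Lie algebra over $\Q$ given by structure constants \cite{gir}.
\end{enumerate}

\begin{lemma}\label{lem:computeB}
From the rational model one can compute in polynomial time a basis of $\fb$, a module $W$ as in section \ref{sec:weights}, and a basis of $\overline{\fb}\subset\End(W)$.
\end{lemma}

\begin{proof}
The algebra $\fd$ is the solution space of a linear system in $d^2$ unknowns. Let $E$ be one of the $\fd$-modules $\fn$ and $\fn/[\fn,\fn]$, and let $A\subset\End(E)$ be the unital associative algebra generated by $\fd$. Starting from the identity, multiply repeatedly by basis elements of $\fd$ and keep only linearly independent products. This gives a basis of $A$ consisting of products of at most $d^2$ factors, so its entries have polynomial length. In characteristic zero the radical of $A$ is
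\[ J=\{x\in A\mid\tr_E(xy)=0\text{ for all }y\in A\}, \]
and it is found by solving a linear system.

First take $E=\fn/[\fn,\fn]$. By \ref{A3} we find the identity elements of the minimal ideals of $A/J$, and we lift them to arbitrary elements $e_1,\ldots,e_l\in A$. The blocks are simple $A/J$-modules. Each $e_j$ acts as the identity on the blocks of one isomorphism type and as zero on the others. Hence the functional $D\mapsto\tr_E(e_jD)$ is a positive multiple of the trace of $D$ on a block of that type. The common kernel of these $l$ functionals on $\fd$ is $\fb$.

Next take $E=\fn$ and put $W=\bigoplus_{j=0}^{d-1}J^jE/J^{j+1}E$. The summands are modules over the semisimple algebra $A/J$, so they are completely reducible. Each $J^jE$ has a basis of vectors obtained by applying $j$ basis elements of $J$ to a basis vector of $E$, and such a basis is found in the same way as the basis of $A$. The matrices of $\fb$ on $W$ are then obtained by linear algebra.
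\end{proof}

\begin{lemma}\label{lem:computeWeights}
Suppose that $\overline{\fb}\neq0$. For a suitable Cartan subalgebra $\fh$ of $\fr$, the following can be computed in polynomial time:
\begin{enumerate}[label=(\roman*)]
\item the imaginary weights with their multiplicities, and the imaginary roots with their types;
\item for each imaginary weight or root $\mu$ and each imaginary root $\beta$, whether $\mu(\beta^\vee)=0$;
\item for imaginary roots $\alpha\neq-\beta$, whether $\alpha+\beta$ is a root.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{A4} we find a basis $H_0,\ldots,H_{r-1}$ of a Cartan subalgebra of $\overline{\fb}$. Its real span $\fh$ is a Cartan subalgebra of $\fr$. Let $\Omega$ be the set of weights of $\fh$ on the complexification of $X=W\oplus W^\ast\oplus\overline{\fb}$. This set has at most $q=2d+d^2$ elements. It contains $0$ and is closed under negation and under complex conjugation of functionals on $\fh$.

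Put $H(t)=\sum_jt^jH_j$. For distinct $\mu,\mu'\in\Omega$, the function $(\mu-\mu')(H(t))$ is a non-zero polynomial in $t$ of degree less than $r$. So for some $t\in\{1,\ldots,rq^2\}$ the elements of $\Omega$ take pairwise distinct values on $H(t)$. We find such a $t$ by maximizing the number of distinct roots of the characteristic polynomial of $H(t)$ on $X$. Write $H=H(t)$.

From now on we represent $\mu\in\Omega$ by the algebraic number $\mu(H)$. The weight spaces in $W_\C$ are the eigenspaces of $H$, and the root spaces are the eigenspaces of $\ad H$ for its non-zero eigenvalues. If $\mu(H)\in i\R$, then the elements $\overline{\mu}$ and $-\mu$ of $\Omega$ agree on $H$ and are therefore equal. Thus $\mu$ is imaginary if and only if $\mu(H)\in i\R$. By \ref{A1} and \ref{A2} we can list the imaginary weights, their multiplicities and the imaginary roots. We can also compute a weight vector $v_\mu$ for each weight and a root vector $E_\beta$ for each root, with entries in $\Q(\mu(H))$ and $\Q(\beta(H))$ respectively.

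For imaginary $\beta$, the vector $\overline{E_\beta}$ is obtained by substituting $-\beta(H)$ for $\beta(H)$ in the entries of $E_\beta$. The type of $\beta$ is given by the sign of the real number $\kappa(E_\beta,\overline{E_\beta})\in\Q(\beta(H))$. This settles (i).

The element $[E_\beta,\overline{E_\beta}]$ is a non-zero multiple of $\beta^\vee$. Hence $\mu(\beta^\vee)=0$ if and only if this element annihilates $v_\mu$, or centralizes $E_\mu$ when $\mu$ is a root. Finally, for $\alpha\neq-\beta$ the sum $\alpha+\beta$ is a root if and only if $[E_\alpha,E_\beta]\neq0$. Each of these polynomially many tests involves only two algebraic numbers, both of polynomial degree and length. So (ii) and (iii) follow from \ref{A2}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:defect} and \ref{thm:algorithm}]
The formula for $\delta(M)$ is \eqref{eq:defect}. Compute $\overline{\fb}$ by Lemma \ref{lem:computeB}. If $\overline{\fb}=0$, then $\delta(M)=d$. Otherwise compute the data of Lemma \ref{lem:computeWeights} and run the procedure of Proposition \ref{prop:procedure}. It has at most $d^2$ rounds and only consults these data, since a root $\alpha$ with $\alpha(\beta^\vee)=0$ differs from $-\beta$. The whole computation consists of a fixed number of stages, each polynomial in the length of its input, so it takes polynomial time. By Theorem \ref{thm:DV}, $M$ admits an Anosov diffeomorphism if and only if the result is zero.
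\end{proof}

\section{Flat manifolds and graphs}\label{sec:examples}

In this section we illustrate the criterion by recovering two known classifications.

First let $\fn$ be abelian, so that $M$ is flat and $\fd=\End_F(\fn)$. Each isotypic component $U$ of the rational representation of $F$ is a module over the simple algebra $\End_F(U)$, so its composition factors are copies of a single block. A derivation is therefore balanced if and only if it has trace zero on every $U_\R$. Suppose that $U_\R=U_1\oplus U_2$ with $U_1,U_2$ non-zero and $F$-invariant. Then the map acting by $\dim U_2$ on $U_1$ and by $-\dim U_1$ on $U_2$ has trace zero and no eigenvalue on the imaginary axis. Suppose instead that $U_\R$ is irreducible. Then its commutant is $\R$, $\C$ or the quaternions, and all eigenvalues of an element of trace zero are imaginary. Consequently
\[ \delta(M)=\sum\{\dim U\mid U\text{ an isotypic component with }U_\R\text{ irreducible}\}. \]
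The case $\delta(M)=0$ is the theorem of Porteous \cite{porteous}: every rationally irreducible component of multiplicity one has to be reducible over $\R$.

Next let $F$ be trivial and let $\fn=L^\Q(\Gamma,c)$, with $c\geq2$, be the $c$-step nilpotent Lie algebra of a graph $\Gamma$, in the notation of \cite{witdouck}. By \cite[Theorem 3.2]{witdouck}, the blocks are the spans of the coherent components $\lambda$, and $\overline{\fb}\cong\bigoplus_\lambda\mathfrak{sl}(|\lambda|,\Q)$. The diagonal matrices in $\fr$ form a Cartan subalgebra with real roots and weights, so Lemma \ref{lem:split} shows that $\delta(M)$ is the multiplicity of the zero weight. By \cite[Lemma 6.3]{witdouck}, the weights come from the single vertices and from the functions $e$ from the vertices to $\Z_{\geq0}$ which have sum at most $c$ and a connected support of size at least two. Such a weight vanishes if and only if the corresponding function is constant on every coherent component. Hence $M$ admits an Anosov diffeomorphism if and only if every non-empty connected union of coherent components has more than $c$ vertices, in agreement with \cite{dw}.

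Theorem \ref{thm:algorithm} takes the lattice as part of the input. When the module in Corollary \ref{cor:real} is reducible, different lattices in one Lie group can have different blocks, and the answer may depend on the choice. This leaves the following question.

\begin{question}
Is there an algorithm which decides, for a rational nilpotent Lie algebra $\fn$, whether some lattice in the simply connected Lie group with Lie algebra $\fn_\R$ yields a nilmanifold with an Anosov diffeomorphism?
\end{question}

\end{document}
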